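\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BK{\mathbb K}
\def\calG{\mathcal G}
\def\calK{\mathcal K}
\def\calU{\mathcal U}
\def\calW{\mathcal W}
\def\calE{\mathcal E}
\def\jsr{\mathrm{js}_{\BR}}
\def\Tet{\mathrm{Tet}}
\def\U{\mathrm{U}}
\def\ord{\operatorname{ord}}
\def\val{\operatorname{val}}
\def\wri{\operatorname{wr}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Quadratic programming and the Jones slopes of $k$-fusion knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and van der Veen proved that a 2-fusion knot has a single Jones
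slope, which is a piece-wise rational function of its two parameters. We extend
this to every family of $k$-fusion knots, for all parameters outside a set of
density zero. For all parameters without exception, the Jones slopes are values
of finitely many rational functions. Exceptions are unavoidable: in one family,
the choice among these functions depends on the divisibility of two integers.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Jones slopes}

Let $J_{K,n}(q)$ be the Jones polynomial of a knot $K$ colored by the
$(n+1)$-dimensional representation, with value $1$ on the unknot. For large $n$,
its degree $\delta_K(n)$ is a quadratic quasi-polynomial~\cite{Ga2}. The values
of the periodic coefficient of $n^2$ are the {\em Jones slopes} of $K$. They are
the quantum side of the Slope Conjecture~\cite{Ga1}.

The main theorem of~\cite{GV} concerns the 2-fusion knots $K(m_1,m_2)$. It says
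that each of them has exactly one Jones slope, given by a rational function of
$(m_1,m_2)$ on each of five sectors. Apart from some torus knots, this slope
solves a real quadratic optimization problem~\cite[Cor.4.3]{GV}. The linear term
of the degree was computed in~\cite{KT}.

Jones slopes are also known for adequate knots~\cite{FKP} and for many pretzel
and Montesinos knots~\cite{LV1,GLV}, among others. The main obstacle in such
computations is cancellation between the leading terms of a state sum.
In~\cite{GV} and~\cite{LV2} it is overcome by pairing the terms explicitly. Our
aim is to control cancellation in all fusion state sums at once.

\subsection{$k$-fusion knots}

A {\em seed link} is built from the theta graph by three moves. The move $A$
replaces a vertex by a triangle. The moves $U$ and $X$ unzip an edge,
respectively without and with a half twist, and encircle the two new strands by
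an unknot called a {\em belt}. Fix a seed link $K$ with $k\geq2$ belts and one
further component. For $m\in\BZ^k$, the {\em $k$-fusion knot} $K(m)$ is the
result of $-1/m_i$ filling on the $i$-th belt, for $i=1,\dots,k$. Every knot
belongs to such a family; see~\cite{V} and~\cite[Sec.5.1]{GV}.

Fusion writes $J_{K(m),n}$ as a sum over lattice points of $nP$, where
$P\subset\BR^k$ is a polytope. The degree of the summand is $-E_m(n,c)+O(n)$,
where $E_m$ is the explicit piece-wise quadratic form~\eqref{eq.E}. Define
$$
\jsr(m)=-\min\{E_m(1,c)\mid c\in P\}.
$$
This function is convex and piece-wise rational on finitely many semi-algebraic
sets (Lemma~\ref{lem.real}). We always have
$\delta_{K(m)}(n)\leq \jsr(m)n^2+O(n)$. Call $m$ {\em exceptional} unless
$$
\delta_{K(m)}(n)=\jsr(m)\,n^2+O(n).
$$
In the language of~\cite{GV}, the non-exceptional parameters are those for which
the state sum is almost tight.

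\subsection{Our results}

A {\em hypersurface} will mean the zero set of a nonzero polynomial.

\begin{theorem}
\label{thm.1}
For every seed link $K$ and all $m\in\BZ^k$ outside a set of density zero,
$K(m)$ has exactly one Jones slope, and it equals $\jsr(m)$.

More precisely, there is a nonzero homogeneous polynomial $\Delta$, given
by~\eqref{eq.Delta}, such that for each $\epsilon>0$ the exceptional $m$ with
$|\Delta(m)|\geq\epsilon|m|^{\deg\Delta}$ lie on a hypersurface.
\end{theorem}

The next theorem includes the exceptional parameters.

\begin{theorem}
\label{thm.2}
For every seed link $K$ there is a finite set
$\mathcal R\subset\BQ(m_1,\dots,m_k)$ such that, for all $m\in\BZ^k$, every
Jones slope of $K(m)$ equals $R(m)$ for some $R\in\mathcal R$ defined at $m$.
\end{theorem}

In view of~\cite[Thm.1.1]{GV}, one would expect the choice of $R$ to be governed
by finitely many sectors. This is false.

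\begin{theorem}
\label{thm.3}
There are a seed link $K$, a polynomial map $m(r,s)$ and a rational function
$R(r,s)$ with the following property. For odd integers $r\geq3$ and $s\geq1$,
the largest Jones slope of the knot $K(m(r,s))$ is
\begin{itemize}
\item[(a)] less than $R(r,s)$ if $s\equiv0\bmod r$,
\item[(b)] equal to $R(r,s)$ if $s\equiv1\bmod r$.
\end{itemize}
Consequently, $\BZ^k$ has no finite partition into sets, defined by polynomial
equations, inequalities and congruences with fixed moduli, on each of which the
largest Jones slope of $K(m)$ is a rational function.
\end{theorem}

\begin{remark}
We do not decide whether every knot has a single Jones slope. For links this
fails; see Proposition~\ref{prop.link}. Also, the hypersurfaces of
Theorem~\ref{thm.1} are not effective, so for the family $K(m_1,m_2)$ we do not
recover the list of exceptions found in~\cite{GV}.
\end{remark}

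\section{The colored Jones polynomial of $k$-fusion knots}
\label{sec.cj}

\subsection{A state sum}

We use the variable $t=q^{-1}$, and write $\ord f$ for the lowest exponent of
$t$ in a series $f$. Thus $\delta_K(n)=-\ord J_{K,n}$. Put
$[a]=(t^{a/2}-t^{-a/2})/(t^{1/2}-t^{-1/2})$, $[a]!=[1]\cdots[a]$ and
$(t)_a=(1-t)\cdots(1-t^a)$. In the normalization of~\cite[Sec.2.1]{GV}, the
building blocks of fusion are
\begin{gather*}
\mu(a)=(-1)^at^{\frac{a(a+2)}4},\qquad
\nu(c,a,b)=(-1)^{\frac{a+b-c}2}t^{\frac{c(c+2)-a(a+2)-b(b+2)}8},\qquad
\U(a)=(-1)^a[a+1],\\
\Theta(a,b,c)=\frac{(-1)^T[T+1]!}{[T-a]!\,[T-b]!\,[T-c]!},\qquad
\Tet=\sum_{z=\max T_i}^{\min S_j}
\frac{(-1)^z[z+1]!}{\prod_{j=1}^3[S_j-z]!\,\prod_{i=1}^4[z-T_i]!}.
\end{gather*}
Here $T=(a+b+c)/2$. For a colored tetrahedron, the $T_i$ are the half sums of
the colors at the four vertices, and the $S_j$ are the half sums along the three
quadrilaterals. Each vertex must be {\em admissible}: its colors have even sum
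and satisfy the triangle inequalities.

Color the knot by $n$ and undo the moves, using the standard fusion
rules~\cite{MV,V}. The $i$-th unzip, whose two strands have colors $a$ and $b$,
gives a sum over a new color $c_i$ with weight
$\mu(c_i)^{m_i}\U(c_i)/\Theta(a,b,c_i)$. An $X$ move gives an additional factor
$\nu(c_i,a,b)^{\pm1}$. An $A$ move gives a factor $\Tet/\Theta$, and for the
first move the denominator cancels the value of the theta graph. Hence
\begin{equation}
\label{eq.sum}
J_{K(m),n}=\sum_{c}\frac{\mu(n)^{-\wri(m)}}{\U(n)}\,\prod\nu^{\pm1}\,
\prod_{i=1}^k\mu(c_i)^{m_i}\U(c_i)\;\frac{\prod\Tet}{\prod\Theta}.
\end{equation}
The writhe $\wri(m)$ is an affine function of $m$. Every edge of every
tetrahedron is colored by one of $n,c_1,\dots,c_k$. The vertices of the
tetrahedra are matched in pairs with equal colors, and the denominator has one
$\Theta$ for each pair. Sections~\ref{sec.cj} and~\ref{sec.rl} use only this
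shape of the formula.

The parity conditions define a lattice $\Lambda$ with
$2\BZ^{k+1}\subset\Lambda\subset\BZ^{k+1}$. The triangle inequalities define the
cone over a compact rational polytope $\{1\}\times P$, where
$P\subset[0,\infty)^k$ contains $(1,\dots,1)$ in its interior. The {\em states}
of~\eqref{eq.sum} are the points $p=(n,c)\in\Lambda$ with $c\in nP$.

\subsection{The leading term of the building blocks}

For a tetrahedron, let $S=\min S_j$, write the other two $S_j$ as $S+\alpha$ and
$S+\beta$, and put $\tau_i=S-T_i$. Since $\sum S_j=\sum T_i$, we have
$S=\alpha+\beta+\sum\tau_i$.

\begin{lemma}
\label{lem.tet}
We have
\begin{equation}
\label{eq.tet}
\Tet=\frac{(-1)^S\,t^{-\frac14(S^2+2S-\alpha^2-\beta^2-\sum\tau_i^2)}}{1-t}
\sum_{d=0}^{\min\tau_i}
\frac{(-1)^d\,t^{\frac{d(3d+1)}2+d(\alpha+\beta)}\,(t)_{S+1-d}}
{(t)_d\,(t)_{\alpha+d}\,(t)_{\beta+d}\prod_i(t)_{\tau_i-d}}.
\end{equation}
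If $\Theta_1,\dots,\Theta_4$ are the thetas of the four vertices, then
\begin{equation}
\label{eq.unit}
\ord\Tet-\frac12\sum_i\ord\Theta_i=\frac{\alpha\beta}2+\frac{S+\alpha+\beta}4.
\end{equation}
\end{lemma}

\begin{proof}
If $\sum a_i=z$, then
$$
\frac{[z+1]!}{\prod[a_i]!}=\frac{t^{-\frac14(z^2+2z-\sum a_i^2)}}{1-t}\,
\frac{(t)_{z+1}}{\prod(t)_{a_i}}.
$$
Taking $z=S-d$ gives~\eqref{eq.tet}, where the term $d=0$ has the lowest order.
The twelve factorials in the denominators of the $\Theta_i$ have arguments
$S_j-T_i$. So
$\sum\ord\Theta_i=-\frac14\bigl(\sum T_i^2+2\sum T_i-\sum(S_j-T_i)^2\bigr)$.
Substituting $T_i=S-\tau_i$ gives~\eqref{eq.unit}.
\end{proof}

The term $\alpha\beta/2$ is familiar from the tetrahedron index; see~\cite{GV2}.

\subsection{The leading term of the summand}
\label{sub.summand}

Prescribing a smallest $S_j$ in each tetrahedron defines a subpolytope of $P$.
Those of dimension $k$ are the {\em chambers} $P_1,P_2,\dots$. They cover $P$
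and meet along faces. A {\em cell} is the relative interior of a face of a
chamber.

By Lemma~\ref{lem.tet}, over each chamber the summand of~\eqref{eq.sum} has the
form
$$
\pm\, t^{E_m(p)+L_m(p)}F(p),\qquad F(p)\in1+t\,\BZ[[t]].
$$
The sign depends only on $m\bmod2$ and $p\bmod2\Lambda$. The exponents are
\begin{align}
\label{eq.E}
E_m(n,c)&=\frac12\sum_{\text{tetrahedra}}\alpha\beta+D(n,c)
+\frac14\sum_im_ic_i^2-\frac14\wri(m)\,n^2,\\
\notag
L_m(n,c)&=L_0(n,c)+\frac12\sum_im_ic_i-\frac12(\wri(m)-\wri(0))\,n,
\end{align}
where $D$ is the diagonal quadratic form contributed by the factors
$\nu^{\pm1}$, and $L_0$ is linear on each chamber. Both $E_m$ and $L_m$ are
continuous. Let $E^j_m$ and $L^j_m$ be the polynomials that agree with them over
$P_j$.

The series $F$ is independent of $m$. It is a product of a power of $1-t$, of
the sums over $d$ in~\eqref{eq.tet}, and of factors $(t)_{\ell(p)}^{\pm1}$ and
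$(t)_{\ell(p)+1}^{\pm1}$. All the linear forms $\ell$ that occur in $F$,
including $S,\alpha,\beta,\tau_i$, are integral on $\Lambda$ and nonnegative on
the chamber.

\begin{lemma}
\label{lem.der}
There is a constant $C$ such that $|\partial E^j_0/\partial c_i|\leq Cc_i$ over
$P_j$, for all $i$ and $j$.
\end{lemma}

\begin{proof}
This is clear for diagonal forms. By the chain rule, it suffices to show that
$|\partial(\alpha\beta)/\partial c|\leq c$ for an edge $c$ of a tetrahedron with
six independent colors. Let the vertices be $(c,a,a')$, $(c,b,b')$, $(d,a,b)$
and $(d,a',b')$. The sums of opposite colors are $\pi_1=c+d$, $\pi_2=a+b'$ and
$\pi_3=a'+b$. The differences between the largest $\pi_i$ and the other two are
$2\alpha$ and $2\beta$. By the triangle inequalities, each of $|\pi_2-\pi_3|$,
$\pi_1-\pi_2$ and $\pi_1-\pi_3$ is at most $2c$. The derivative is
$(\alpha+\beta)/2$ if $\pi_1$ is the largest, and $-|\pi_2-\pi_3|/4$ otherwise.
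Both are at most $c$ in absolute value.
\end{proof}

\section{Real versus lattice quadratic optimization}
\label{sec.rl}

\subsection{The real problem}
\label{sub.real}

Write $e(m)=-\jsr(m)=\min_PE_m(1,\cdot)$ for $m\in\BR^k$. The piece-wise
rationality in the next lemma is~\cite[Thm.4.1]{GV}.

\begin{lemma}
\label{lem.real}
The function $\jsr$ is convex and piece-wise rational on finitely many
semi-algebraic sets. For $m$ outside a hypersurface, $E_m(1,\cdot)$ has a unique
minimizer on $P$.
\end{lemma}

\begin{proof}
The function $e$ is semi-algebraic, and it is a minimum of affine functions of
$m$. Each $e(m)$ is a critical value of a quadratic function on one of finitely
many cells, so it is given by Cramer's rule. Outside a hypersurface, $e$ is
differentiable. There every minimizer $c$ satisfies
$4\,\partial e/\partial m_i=c_i^2-\partial\wri/\partial m_i$. This determines
$c$, since $c_i\geq0$.
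\end{proof}

Suppose that the minimizer $c^*$ is unique, and put $p^*=(1,c^*)$. Let $\sigma$
be the cell containing $c^*$, let $V\subset\BR^k$ be its tangent space, and let
$\hat V\subset\BR^{k+1}$ be the linear span of $\{1\}\times\sigma$. We identify
$u\in\BR^k$ with $(0,u)$. For each chamber $P_j\supset\sigma$, let $\calK_j$ be
its tangent cone along $\sigma$, and let $\calK=\bigcup\calK_j$. For
$u\in\calK_j$ we have
$$
E^j_m(p^*+u)=e(m)+g(u)+H(u),\qquad H(u)=E^j_m(u),
$$
where $g$ is linear on $\calK_j$. By minimality, $g\geq0$ on $\calK_j$, and
$H\geq0$ on the face $\calK^0_j=\calK_j\cap\{g=0\}$.

Call $m$ {\em nondegenerate} if the minimizer is unique and $H>0$ on each
$\calK^0_j\setminus\{0\}$. In that case $H$ is definite on $V$, so $c^*$ is
rational when $m$ is. Each $u\in\calK_j$ lies within distance $O(g(u))$ of
$\calK^0_j$. Hence there are $\epsilon,C>0$, depending on $m$, with
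\begin{equation}
\label{eq.growth}
H(u)\geq\epsilon|u|^2-Cg(u)^2\qquad(u\in\calK).
\end{equation}

\subsection{Expansion of the state sum at the minimizer}
\label{sub.expand}

The expansion below is in the spirit of the stability of Nahm sums~\cite{GL2}.
Let $m\in\BZ^k$ be nondegenerate. Choose $N>0$ with $Np^*\in2\Lambda$, and fix a
residue class of $n$ modulo $N$. Then $\{c-nc^*\mid(n,c)\in\Lambda\}$ is a fixed
coset of $\Lambda_0=\Lambda\cap\{n=0\}$. Choose any rational $y\in V$ and write
the coset as $y+z_0+\Lambda_0$. Put $\calU=(z_0+\Lambda_0)\cap\calK$. The states
near $np^*$ are
$$
p=b+u,\qquad\text{where } b=np^*+y\in\hat V\text{ and }u\in\calU.
$$
Attach to $u$ the least $j$ with $u\in\calK_j$. The sign $\varepsilon(u)$ of the
summand does not depend on $n$.

A linear form $\ell$ occurring in $F$ over $P_j$ either vanishes on $\hat V$ or
is positive on $\sigma$. In the first case $\ell(p)=\ell(u)$. In the second case
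we write
$$
(t)_{\ell(p)+i}=(t)_\infty\prod_{h>i}\bigl(1-t^{h+\ell(u)}\,t^{\ell(b)}\bigr)^{-1}
$$
and expand in powers of $t^{\ell(b)}$. The sums over $d$ are now cut off only by
those $\tau_i$ that vanish on $\hat V$. This turns $F(p)$ into a formal series
$\sum_{w\in\calW}F_{u,w}(t)\,t^{w(b)}$. Here $\calW$ is the monoid generated by
the restrictions to $\hat V$ of the forms of the second kind. The coefficients
depend only on $\sigma$, $u$ and $w$, and
\begin{equation}
\label{eq.Fuw}
\begin{gathered}
F_{u,0}\in1+t\,\BZ[[t]],\qquad \ord F_{u,w}\geq-C_w(1+|u|),\\
F_{u+v,w}=t^{w(v)}F_{u,w}\quad\text{for } v\in V\cap\Lambda_0.
\end{gathered}
\end{equation}
Indeed, for fixed $w$ the $d$-th term of a sum in~\eqref{eq.tet} contributes in
order at least $\frac32d^2-C_w(1+d+|u|)$. This also shows that the sums over $d$
converge.

We call a pair $(u,w)\in\calU\times\calW$ a {\em term}, and define its
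{\em height} to be $a(u,w)=g(u)+w(p^*)$. The heights are nonnegative rationals
with bounded denominator. Put
\begin{equation}
\label{eq.Phi}
\Phi_a(t)=\sum_{a(u,w)=a}\varepsilon(u)\,F_{u,w}(t)\;t^{(E^j_m+L^j_m)(y+u)+w(y)}.
\end{equation}
This sum converges by~\eqref{eq.growth} and~\eqref{eq.Fuw}.

\begin{lemma}
\label{lem.expand}
Let $n\to\infty$ in the chosen residue class. If some $\Phi_a$ is nonzero, then
$\ord J_{K(m),n}=e(m)n^2+O(n)$. Otherwise,
$(\ord J_{K(m),n}-e(m)n^2)/n\to\infty$.
\end{lemma}

\begin{proof}
Divide the state sum by $t^{e(m)n^2+L_m(p^*)n}$. Fix $a_0\geq0$, and choose
$a_1>a_0$ so that $(a_0,a_1]$ contains no height. It suffices to show that, for
large $n$, the quotient agrees with $\sum_{a\leq a_0}\Phi_at^{an}$ below order
$a_1n$.

By~\eqref{eq.growth} and the uniqueness of $c^*$, we have
$E_m(1,c)\geq e(m)+\epsilon'|c-c^*|^2$ on $P$, for some $\epsilon'>0$. So the
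states with $|u|>n^{2/3}$ have order at least $\epsilon'n^{4/3}-O(n)$, and may
be dropped. For large $n$, the other states correspond exactly to the
$u\in\calU$ with $|u|\leq n^{2/3}$. In them we may also drop the summands
of~\eqref{eq.tet} with $d>n^{2/3}$. The same two truncations change each
$\Phi_a$ with $a\leq a_0$ only in order at least a constant times $n^{4/3}$.

In what remains, each factorial of the second kind has argument
$\ell(p^*)n+O(n^{2/3})$. Its expansion is therefore valid, and the part of
$F(p)$ indexed by $w$ has order at least $(1-o(1))\,w(p^*)n$. The monomial in
front of $F(p)$ has order $ng(u)+(E^j_m+L^j_m)(y+u)$. By~\eqref{eq.growth} and
$g(u)=O(n^{2/3})$, this is at least $(1-o(1))\,g(u)n-O(1)$. Both estimates are
uniform in $u$ and $w$. Thus the terms of height greater than $a_0$ have order
at least $a_1n$, and the other terms give~\eqref{eq.Phi}.
\end{proof}

\section{Proof of Theorem~\ref{thm.1}}

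For each cell $\sigma$, fix a rational basis of its tangent space $V_\sigma$.
Define
\begin{equation}
\label{eq.Delta}
\Delta(m)=\prod_\sigma\det\Bigl(\,\sum_im_iu_i^2\,\Big|_{V_\sigma}\Bigr).
\end{equation}
This polynomial is homogeneous, and $\Delta(1,\dots,1)\neq0$. A hypersurface has
density zero, and the density of the cone
$|\Delta(m)|<\epsilon|m|^{\deg\Delta}$ tends to zero with $\epsilon$. So it is
enough to prove the second statement of the theorem. We argue by contradiction,
in four steps:
\begin{enumerate}
\item Select a generic sequence of exceptional parameters with constant
combinatorial data.
\item Group the terms into finite clusters whose members remain tied along the
sequence.
\item Find a term, far from the minimizer, that is alone in its cluster.
\item Show that one of the nonzero clusters dominates all the others.
\end{enumerate}

\subsection{A generic sequence}

Suppose that, for some $\epsilon>0$, the exceptional $m$ with
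$|\Delta(m)|\geq\epsilon|m|^{\deg\Delta}$ lie on no hypersurface. By enumerating
the polynomials over $\BQ$, we find among them an infinite set $\calG$ that
meets every hypersurface in a finite set. Infinite subsets of $\calG$ have the
same property, so we may shrink $\calG$ freely. In this section, {\em constant}
means independent of $m\in\calG$.

After shrinking, $m\bmod2$ is constant and $m/|m|$ converges to a vector
$\bar m$ with $\Delta(\bar m)\neq0$. By Lemma~\ref{lem.real}, we may assume that
the minimizer $c^*$ is unique, and that the cell $\sigma$ and the faces
$\calK^0_j$ are constant.

The limit of $H/|m|$ is $\bar H(u)=\frac14\sum\bar m_iu_i^2$, so $\bar H\geq0$ on
$\calK^0_j$. Suppose that $\bar H(u)=0$ for some nonzero $u\in\calK^0_j$. Then
$u$ is in the relative interior of a face of $\calK_j^0$, whose span is
$V_{\sigma'}$ for some cell $\sigma'$. As $u$ is a local minimum of $\bar H$ on
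$V_{\sigma'}$, the form $\bar H$ is singular on $V_{\sigma'}$. This contradicts
$\Delta(\bar m)\neq0$. Hence
\begin{equation}
\label{eq.definite}
\bar H>0\quad\text{on each }\calK^0_j\setminus\{0\},
\end{equation}
and we may assume that every $m\in\calG$ is nondegenerate.

Since $m$ is exceptional, Lemma~\ref{lem.expand} provides a residue class of $n$
for which
\begin{equation}
\label{eq.vanish}
\Phi_a=0\qquad\text{for all }a.
\end{equation}
For $n$ in this class, choose a point $(n,nc^*+z)\in\Lambda$ with all
$|z_i|\leq2$. An integral linear form that vanishes on $\hat V$ takes a bounded
integer value at $z$. So $z\bmod V$ takes finitely many values. After shrinking,
$z=y+z_0$ with $z_0$ constant and $y\in V$ bounded, and the class of the chosen
point modulo $2\Lambda$ is constant. Then $\calU$, $\calW$, $\varepsilon(u)$ and
$F_{u,w}$ are all constant.

\subsection{Levels and clusters}

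Let $I$ be the set of $i$ with $c_i>0$ on $\sigma$. The other coordinates vanish
on $\sigma$, so $V\subset\BR^I$. Write $u_I$ for the projection of $u$ to
$\BR^I$. Let $B^j(u,p)$ be the derivative of $E^j_0$ at $p$ in the direction
$u$. It is a constant bilinear form. Number the chambers so that
$P_1\supset\sigma$. For $v\in\BR^I$ put
\begin{equation}
\label{eq.xi}
\xi(v)=\frac12\sum_{i\in I}m_ic^*_iv_i+B^1(v,p^*).
\end{equation}
This is the derivative of $E^1_m$ at $p^*$, so it vanishes on $V$. The height of
a term is
$$
a(u,w)=\xi(u_I)+\varpi_{u,w}(p^*),\qquad\text{where }
\varpi_{u,w}=B^j(u,\cdot)-B^1(u_I,\cdot)+w\in\hat V^*.
$$
Call the constant pair $(u_I\bmod V,\ \varpi_{u,w})$ the {\em level} of the
term. Terms of the same level have the same height for every $m\in\calG$.

\begin{lemma}
\label{lem.level}
Two terms of different levels have the same height for only finitely many
$m\in\calG$.
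\end{lemma}

\begin{proof}
The pair $(c^*,\xi)$ lies in the affine space
$\operatorname{aff}(\sigma)\times(\BR^I/V)^*$, which has dimension $|I|$.
Equation~\eqref{eq.xi} expresses $m_i$, for $i\in I$, as a rational function of
$(c^*,\xi)$ with denominator $c_i^*\neq0$. The difference of the two heights is
a nonzero affine function of $(c^*,\xi)$. Its zero set has dimension less than
$|I|$, so the corresponding $m$ lie on a hypersurface.
\end{proof}

The exponent of $t$ in~\eqref{eq.Phi} equals
\begin{equation}
\label{eq.exponent}
(E^1_m+L^1_m)(y)+\varpi_{u,w}(y)+\psi(u)+(E^j_0+L^j_0)(u),
\end{equation}
where
$$
\psi(u)=\frac14\sum_im_iu_i^2+\sum_i\eta_iu_i,\qquad
\sum_i\eta_iu_i=\frac12\sum_im_i(y_i+1)u_i+B^1(u_I,y).
$$
We have used that the polynomials $E^j_m+L^j_m$ agree on $\hat V$. Note that
$\eta_i=O(|m|)$.

Shrink $\calG$ so that the space of constant rational linear combinations of the
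$m_i$ and $\eta_i$ has the largest possible dimension. Then every other rational
linear combination takes each value only finitely often. Say that two terms
$(u,w)$ and $(u',w')$ lie in the same {\em cluster} if they have the same level
and $\psi(u)-\psi(u')$ is constant.

\subsection{An isolated term}

\begin{lemma}
\label{lem.alone}
Every cluster is finite, and some cluster consists of a single term $(u,0)$.
\end{lemma}

\begin{proof}
A term is determined by $u$ and its level. If $(u,w)$ and $(u',w')$ are in one
cluster, then
\begin{equation}
\label{eq.mates}
\psi(u')-\psi(u)\text{ is constant},\qquad(u'-u)_I\in V.
\end{equation}
Consider the $\BQ$-vector space of functions $\calG\to\BQ$ modulo constants. In
it $m_1,\dots,m_k$ are linearly independent. Choose linear functionals dual to
them, and apply these to~\eqref{eq.mates}. We obtain fixed linear forms
$\lambda_i$ with
$$
u_i'^{\,2}-u_i^2=\lambda_i(u'-u),\qquad i=1,\dots,k.
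$$
Summing over $i$ gives $|u'|=O(1+|u|)$, so clusters are finite. It also follows
that $|u_i'^{\,2}-u_i^2|=O(1+|u|)$.

Take an open subcone of $\calK$ on which all $|u_i|/|u|$ are bounded away from
zero. For large $u\in\calU$ in this subcone, we get $u'=\rho(u)$, where
$\rho(u)_i=\pm u_i+b_i$. The $b_i$ are bounded and have bounded denominators, so
$\rho$ belongs to a finite set of maps. For each $\rho$, the
conditions~\eqref{eq.mates} with $u'=\rho(u)$ are affine in $u$. Choose a large
$u\in\calU$ in the subcone that avoids the proper affine subspaces obtained in
this way. For this $u$, any $\rho$ that occurs satisfies~\eqref{eq.mates}
identically. We claim that $\rho$ is the identity.

Suppose that $\rho$ has a minus sign in position $i$. If $i\notin I$, then the
$i$-th coordinate is nonnegative on $\calK$. But $u_i$ is large, so $u_i'<0$,
which is impossible. If $i\in I$, then the second condition in~\eqref{eq.mates}
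shows that $V$ contains the $i$-th coordinate vector. Therefore
$$
0=\frac{\partial E^1_m}{\partial c_i}(p^*)
=\frac12m_ic_i^*+\frac{\partial E^1_0}{\partial c_i}(p^*).
$$
Since $c^*_i>0$, Lemma~\ref{lem.der} shows that $m_i$ is bounded on $\calG$.
This is impossible too.

So $\rho$ is a translation. The coefficient of $u_i$ in $\psi(\rho(u))-\psi(u)$
is $m_ib_i/2$, and it must be constant. Hence $b_i=0$ for all $i$.
\end{proof}

\subsection{Analysis of the cancellation}

By~\eqref{eq.exponent}, the cluster of $(u,w)$ contributes
$$
t^{(E^1_m+L^1_m)(y)+\varpi_{u,w}(y)}\cdot t^{\psi(u)}\,Z(t)
$$
to $\Phi_{a(u,w)}$, where $Z$ is a constant series. Call the cluster and its
terms {\em live} if $Z\neq0$. The other clusters may be deleted
from~\eqref{eq.Phi}, for all $m\in\calG$ at once. Live terms exist by
Lemma~\ref{lem.alone}, because $F_{u,0}\neq0$.

We first isolate one level. Fix an integer $N_0>0$ with $N_0\calU\subset\BZ^k$,
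and fix finitely many generators of each monoid $\calK_j\cap\BZ^k$. Let
$\gamma_1(m),\dots,\gamma_l(m)$ list the numbers $g(v)/N_0$, for the generators
$v\notin\calK^0_j$, and the numbers $\ell(p^*)$, for the generators $\ell$ of
$\calW$. All of them are positive. Writing $N_0u$ and $w$ in terms of the
generators assigns to each term a constant multi-index $h\in\BN^l$ with
$$
a(u,w)=h_1\gamma_1(m)+\dots+h_l\gamma_l(m).
$$
By Dickson's lemma, the set of multi-indices of live terms has finitely many
minimal elements in the product order. For each $m$, the least height of a live
term is attained only at these minimal elements. By Lemma~\ref{lem.level}, terms
with equal multi-indices have equal levels. So only finitely many levels
compete, and they have distinct heights for all but finitely many $m$. After
shrinking, there is a constant level, of height $a=a(m)$, such that $\Phi_a$ is
the sum of the live clusters of this level, and at least one such cluster
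exists.

We now isolate one cluster. Divide $\Phi_a$ by the common factor
$t^{(E^1_m+L^1_m)(y)+\varpi_{u,w}(y)}$. The live terms of our level have bounded
multi-indices. Hence they involve finitely many $w$, and their $u$ lie within a
constant distance of $\bigcup\calK^0_j$. By~\eqref{eq.Fuw}, \eqref{eq.definite}
and~\eqref{eq.exponent}, there are constants $\epsilon',C>0$ such that, for
large $|m|$, each of these terms has order at least
$$
|m|\,(\epsilon'|u|^2-C).
$$
On the other hand, any fixed live cluster has order $O(|m|)$. So for large $|m|$
the least order can be attained only within a constant finite set of live
clusters. The order of each of them is $\psi(u)$ plus a constant. For two
distinct clusters, $\psi(u)-\psi(u')$ takes each value only finitely often. Thus
these orders are pairwise distinct for all but finitely many $m\in\calG$.

It follows that $\Phi_a\neq0$ for such $m$. This
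contradicts~\eqref{eq.vanish} and proves Theorem~\ref{thm.1}. \qed

\section{Proof of Theorem~\ref{thm.2}}

We will show that every Jones slope is a critical value of one of finitely many
quadratic functions, although the critical point may lie outside the polytope.

\subsection{A tropical lemma}

The following is a form of the tropical dual Nullstellensatz of Grigoriev and
Podolskii~\cite{GP}. We include a proof, which uses the Canny--Emiris
construction as in~\cite{ABG}.

\begin{lemma}
\label{lem.trop}
Let $f_1,\dots,f_s$ be finite lists of pairs $(v,h)\in\BZ^l\times\BR$, each of
length at least two. There is a finite set $\calE\subset\BZ^l$, containing $0$,
with the following property. Let $\omega:\calE\to\BR\cup\{\infty\}$ satisfy
$\omega(0)<\infty$. Suppose that $\min_{(v,h)\in f_i}(h+\omega(w+v))$ is
attained at least twice, for all $i$ and $w$ for which it is defined. Then there
is $y\in\BR^l$ such that $\min_{(v,h)\in f_i}(h+v\cdot y)$ is attained at least
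twice for every $i$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Minkowski sum of $[0,1]^l\times\{0\}$ and the polytopes
$2\operatorname{conv}(f_i)$. Its lower boundary is the graph of a convex
function $\phi$. Translate $\Pi$ generically so that the domain of $\phi$
contains $0$ and $\phi$ is differentiable at each lattice point of the domain.
Let $\calE$ be the set of these lattice points.

Let $w_0$ minimize $\omega+\phi$ on $\calE$, and put $y=-\nabla\phi(w_0)$. Then
$(w_0,\phi(w_0))$ minimizes $h+v\cdot y$ on $\Pi$. Suppose that some $f_i$ has a
unique minimizer $(v,h)$. Then the $i$-th Minkowski summand of $(w_0,\phi(w_0))$
is $2(v,h)$. So for any other entry $(v',h')$ of $f_i$, the convex function
$$
\theta\longmapsto\phi(w_0+\theta(v'-v))-\phi(w_0)-\theta(h'-h)
$$
is defined and nonpositive on $[0,2]$. It vanishes at $0$ with negative
derivative, so it is negative at $1$. By the choice of $w_0$, we get
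$h'+\omega(w_0-v+v')>h+\omega(w_0)$. This contradicts the hypothesis for
$w=w_0-v$.
\end{proof}

\subsection{Recursions for the summand}

Write out the sums that define the tetrahedra in~\eqref{eq.sum}, and choose
coordinates $p=(n,z)\in\BZ\times\BZ^l$ on the resulting lattice. Then
$J_{K(m),n}=\sum_zG(n,z)$, where
$$
G(p)=\pm(1-t)^{\gamma}\,t^{Q_m(p)+\text{linear}}
\prod_j(t)_{\ell_j(p)+s_j}^{\,e_j}
$$
if all $\ell_j(p)\geq0$, and $G(p)=0$ otherwise. The sign is a character of the
lattice, and the quadratic form $Q_m$ is affine in $m$. The integral linear
forms $\ell_j$ and the integers $\gamma$, $e_j$ and $s_j\in\{0,1\}$ are
independent of $m$.

Fix $m$ and a Jones slope $-\kappa$ of $K(m)$. There is a residue class modulo
some $N$, with $8\mid N$, on which $\ord J_{K(m),n}$ is eventually a polynomial
$\kappa n^2+\kappa'n+\kappa''$. Put $\BK=\BQ(t^{1/8})$ and $x=t^n$. For
$d=(d_0,\dots,d_l)\in N\BZ^{l+1}$ there is a recursion
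\begin{equation}
\label{eq.rec}
B_d(p)\,G(p+d)=C_d\,t^{\,\partial_dQ_m(p)}A_d(p)\,G(p),\qquad C_d\in\BK^*,
\end{equation}
where $\partial_d$ is the directional derivative. Here $A_d$ and $B_d$ are
products of binomials $1-t^{\ell_j(p)+i}$ with $\ell_j(d)\neq0$. For each $j$,
the number of such factors in $A_d$ minus the number in $B_d$ is $e_j\ell_j(d)$.
We include on both sides the factors with $|i|\leq|\ell_j(d)|$. One of them
vanishes whenever exactly one of $p$ and $p+d$ is in the support of $G$.
So~\eqref{eq.rec} holds for all $p$.

Call an intersection of kernels of forms $\ell_j$ a {\em flat}, the whole space
included. Choose a finite set of vectors $d\in N\BZ^{l+1}$ that contains a basis
of every flat. For each of them, form a list $f_d$ as follows. A monomial
$x^ht^{v\cdot z}$ of $B_d$ gives the entry $(v,h+2\kappa d_0)$. A monomial
$x^ht^{v\cdot z}$ of $t^{\,\partial_dQ_m}A_d$ gives the entry $(v,h)$. Let
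$\calE$ be the set provided by Lemma~\ref{lem.trop} for these lists.

\subsection{Jones slopes are critical values}

For $w\in\calE$ put $J^w_n=\sum_zt^{w\cdot z}G(n,z)$, with $n$ in our residue
class. These sequences are $q$-holonomic~\cite{WZ,GL1}. Let $\mathsf S$ be the
shift $n\mapsto n+N$. Modulo sequences that vanish eventually, the shifts of the
$J^w$ span a finite-dimensional vector space over $\BK(x)$. Let $\mathcal M$ be
its extension of scalars to $\BK((x))$.

We use the slope decomposition of difference modules~\cite[Ch.14]{Ke}. It says
that $\mathcal M$ is a direct sum of $\mathsf S$-stable subspaces
$\mathcal M_\lambda$, where $\mathcal M_\lambda$ has a valuation, compatible
with $\ord_x$, such that $\val(\mathsf Sf)=\val(f)+\lambda$. Moreover, let
$\sum a_i\mathsf S^i$ be an operator of least order that annihilates a vector
$f$. Then $f$ has a nonzero component in $\mathcal M_\lambda$ exactly when
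$\min_i(\ord_xa_i+i\lambda)$ is attained at least twice.

Take $f=J^0$, with $a_i\in\BK[x]$. For each nonzero $a_i$,
$$
\ord\bigl(a_i(t^n)J^0_{n+iN}\bigr)-\ord J^0_n=(\ord_xa_i+2\kappa Ni)\,n+O(1).
$$
These terms sum to zero. So, as noted in~\cite{Ga1}, the minimum above is
attained at least twice for $\lambda=2\kappa N$. Let $\omega(w)$ be the
valuation of the component of $J^w$ in $\mathcal M_{2\kappa N}$. Then
$\omega(0)<\infty$.

Multiply~\eqref{eq.rec} by $t^{w\cdot z}$, sum over $z$, and project to
$\mathcal M_{2\kappa N}$. We obtain a vanishing sum of vectors whose valuations
are $h+\omega(w+v)$, for $(v,h)\in f_d$. So Lemma~\ref{lem.trop} applies and
gives a point $p=(1,y)$.

Let $W$ be the smallest flat containing $p$, and let $d$ be one of the chosen
vectors in $W$. Every $\ell_j$ that occurs in $A_d$ or $B_d$ is nonzero at $p$.
Hence each side of~\eqref{eq.rec} has a unique minimal monomial at $p$, and the
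two corresponding entries of $f_d$ must tie. This says that
$$
2\kappa d_0=\partial_dQ_m(p)+\sum_je_j\ell_j(d)\min\{0,\ell_j(p)\}
=\partial_d\tilde Q_m(p),\qquad
\tilde Q_m=Q_m+\frac12\sum_{\ell_j(p)<0}e_j\ell_j^2.
$$
By linearity this holds for all $d\in W$. Taking $d_0=0$ shows that $p$ is a
critical point of $\tilde Q_m$ on $W\cap\{n=1\}$. Taking $d=p$ gives
$\kappa=\tilde Q_m(p)$.

There are finitely many choices of $W$ and of the set $\{j\mid\ell_j(p)<0\}$,
independently of $m$. A quadratic function has the same value at all of its
critical points. One of them is found by applying Cramer's rule to a maximal
nonsingular minor of the Hessian, and there are finitely many minors. This gives
the finite set $\mathcal R$. \qed

\section{Proof of Theorem~\ref{thm.3}}

\subsection{The knots}

Take a planar theta graph with edges labeled $3,4,5$. Insert a bigon with edges
$1,2$ in the middle of edge $3$, and a bigon with edges $6,7$ in the middle of
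edge $5$. Thicken the graph to a planar surface. For each $i$, put $h_i$ half
twists in one band labeled $i$, where
$$
h=\bigl(r^2+rs+1,\ s^2+rs+2,\ 2-rs,\ -3,\ (r+s)^2+2,\ 2,\ -3\bigr).
$$
A positive half twist is one that contributes a factor $\nu$. As $r$ and $s$ are
odd, each bigon has exactly one odd band, and so it connects the boundary in the
same way as an untwisted band. The boundary thus has as many components as the
pretzel link $(h_3,h_4,h_5)$. Only $h_5$ is even, so the boundary is a knot
$K_{r,s}$.

These knots come from a single seed link. A bigon is created by an $A$ move, a
second $A$ move at a new vertex, and the unzip of an edge that joins the second
triangle to a remaining vertex of the first. We give the belt of this unzip the
parameter $0$. Having made both bigons, apply an $A$ move at each of the six
vertices and unzip the nine old edges, using $X$ for the odd bands. The parities
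of the $h_i$ are fixed. So $K_{r,s}=K(m(r,s))$, where $m(r,s)$ is a polynomial
with coefficients in $\frac12\BZ$.

Fuse each band labeled $i$ to the color $2j_i$. A bigon forces its two adjacent
edges to have the same color, and contributes a factor $\Theta/\U$. We get
\begin{equation}
\label{eq.example}
J_{K_{r,s},n}=\frac{\mu(n)^{-\wri}}{\U(n)}\sum_{j}
W(j_1,j_2,j_3)\,W(j_3,j_5,j_4)\,W(j_5,j_6,j_7)
\prod_{i=1}^7\nu(2j_i,n,n)^{h_i}\U(2j_i).
\end{equation}
The sum is over $0\leq j_i\leq n$ such that the three triples satisfy the
triangle inequalities. Here
$W(a,b,c)=\Tet^2/(\Theta_1\Theta_2\Theta_3\Theta_4)$, for the tetrahedron with
a vertex $(2a,2b,2c)$ and three more edges colored $n$. This sum has the
shape~\eqref{eq.sum}, so Lemma~\ref{lem.expand} applies to it.

The leading coefficient of $W$ is $(-1)^n$. If $c=\max(a,b,c)$,
then~\eqref{eq.unit} gives
\begin{equation}
\label{eq.W}
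\ord W(a,b,c)=(c-a)(c-b)+c+\tfrac n2 .
\end{equation}

\subsection{The real problem}

We have $2(c-a)(c-b)=c^2-a^2-b^2+(a+b-c)^2$. So twice the quadratic part of
$\ord W(a,b,c)$ is at least $c^2-a^2-b^2$. This remains true when $c$ is not the
largest entry, for then $c^2-a^2-b^2\leq0$. Omit from $E$ the multiple of $n^2$
that comes from $\mu$ and $\nu$; its coefficient is a polynomial in $r$ and $s$.
Then
$$
2E\geq\sum_i\rho_ij_i^2,\qquad
\rho=\bigl(r^2+rs,\ s^2+rs+1,\ 2-rs,\ -2,\ M,\ 1,\ -2\bigr),\qquad M=(r+s)^2.
$$
The two sides agree to first order along the relative interior of the face
\begin{equation}
\label{eq.face}
j_3=j_1+j_2,\qquad j_4=j_3+j_5,\qquad j_7=j_5+j_6,\qquad j_7=n.
\end{equation}

Write $(x,y,z)=(j_1,j_2,j_5)$. Put $\lambda=(M+1)/r^2$ and $M'=M-2-4\lambda$.
Since $r\geq3$ and $M\geq16$, we have $M'>2\lambda>2$. As $\rho_3,\rho_4<0$, the
triangle inequalities give
$$
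\sum_{i\leq5}\rho_ij_i^2\ \geq\ (rx-sy)^2+y^2-4z(x+y)+(M-2)z^2\ \geq\ M'z^2 .
$$
The second inequality is an equality only at
$(x,y)=2z\,(s^2+rs+1,\ r^2+rs)/r^2$, where $x+y=2\lambda z$. Next,
$z+j_6\geq j_7$ and $j_7\leq n$ give
$$
M'z^2+j_6^2-2j_7^2\ \geq\ \Bigl(\frac{M'}{M'+1}-2\Bigr)n^2 .
$$
Equality throughout determines a single point. It satisfies~\eqref{eq.face} and
has $z=n/(M'+1)$. All of its coordinates are positive, and
$j_4=(1+2\lambda)z<n$. So it is the unique minimizer, and its cell is the
relative interior of the face~\eqref{eq.face}. The real optimum is therefore a
rational function of $r$ and $s$. We let $R(r,s)$ be the corresponding value of
$\jsr$.

Relax the four equalities in~\eqref{eq.face} one at a time, keeping $x,y,z$
fixed. The resulting derivatives of $E$ at the minimizer are
$$
-\rho_3j_3-\rho_4j_4,\qquad-\rho_4j_4,\qquad j_6,\qquad2j_7-j_6 .
$$
They are positive, so $g$ vanishes only on $V$. On $V$ the form $2H$ equals
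$(rx-sy)^2+y^2-4z(x+y)+(M-1)z^2$, which is positive definite. Hence the
parameter is nondegenerate.

Put $\la a\ra=a(a+1)/2$. By~\eqref{eq.W}, on the face~\eqref{eq.face} the order
of the summand is $\sum\rho_i\la j_i\ra-x-y$ plus a function of $n$. That is, it
equals
\begin{equation}
\label{eq.order}
\tfrac12\bigl((rx-sy)^2+y^2+r^2x+(s^2+1)y\bigr)-(2z+1)(x+y)
+(M-2)\la z\ra+\la n-z\ra
\end{equation}
plus a function of $n$.

\subsection{Case (a): $s\equiv0\bmod r$}

Consider the lattice vector $v=(s/r,\,1,\,s/r+1,\,s/r+1,\,0,0,0)\in V$, in the
coordinates $j_i$. It has $H(v)=1/2$. Since $s/r$ is odd, so is $\sum h_iv_i$.
Thus translation by $v$ reverses the sign $\varepsilon(u)$. It preserves
heights, and by~\eqref{eq.W} it changes the order of the summand by an integer.
By~\eqref{eq.Fuw}, the terms $(u+iv,w)$ with $i\in\BZ$ therefore add up to a
multiple of
$$
\sum_{i\in\BZ}(-1)^i\,t^{\,i(i+1)/2+bi}
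$$
for some integer $b$. The involution $i\mapsto-1-2b-i$ shows that this series is
zero. So all $\Phi_a$ vanish, in every residue class. The degree is a quadratic
quasi-polynomial, and so Lemma~\ref{lem.expand} shows that every Jones slope is
less than $R(r,s)$.

\subsection{Case (b): $s\equiv1\bmod r$}

The series $\Phi_0$ has one term for each $(x,y,z)\in\BZ^3$. It suffices to find
one $n$ for which~\eqref{eq.order} has a unique minimizer on $\BZ^3$, because
then $\Phi_0\neq0$ for the residue class of $n$.

Put $(X,Y)=(rx-sy,\,y)$. This point ranges over the lattice $X+Y\equiv0\bmod r$.
For fixed $z$, the function~\eqref{eq.order} exceeds its real minimum by half
the squared distance from $(X,Y)$ to the center
$$
-\tfrac12\,(r,\ rs+s^2+1)+\tfrac{2z+1}r\,(1,\ r+s).
$$
Choose a large $z$ with $r^2\mid2z+1$. Since $rs+s^2+1\equiv r+2\bmod2r$, the
center is congruent to $(-\frac r2,-\frac r2-1)$ modulo $r\BZ^2$. The four
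nearest integer points have $X+Y\equiv-2,-1,-1,0\bmod r$, so exactly one of them
is in our lattice. For this $z$ there is thus a unique minimizer $(x,y)$, and
its excess over the real minimum is $1/4$.

As a function of $z$, the real minimum is $\frac12(M'+1)(z-z^*)^2$ plus a
function of $n$, where $z^*=(n+\text{const})/(M'+1)$. Choose $n$ with
$|z-z^*|\leq1/(2M'+2)$. Replacing $z$ by any other integer raises the real
minimum by at least $M'/2>1/4$. So the minimizer on $\BZ^3$ is unique, and
$R(r,s)$ is a Jones slope. No Jones slope exceeds the real optimum, so it is the
largest one.

\subsection{No finite partition into sectors}

Suppose that a partition as in Theorem~\ref{thm.3} exists, and let $N$ be a
common modulus of its congruences. Fix an odd prime $r\nmid N$. For
$s\equiv1\bmod2N$, the class of $m(r,s)$ modulo $N$ is fixed. So for all large
such $s$ the point $m(r,s)$ lies in one piece of the partition. The largest
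Jones slope minus $R(r,s)$ is then a rational function of $s$. It vanishes
infinitely often by (b), and it is not identically zero by (a). This
contradiction completes the proof of Theorem~\ref{thm.3}. \qed

\section{A link with two Jones slopes}

The proof of Theorem~\ref{thm.1} applies equally to fusion links with all
components colored by $n$. In that setting, even the uniqueness of the slope can
fail at exceptional parameters.

\begin{proposition}
\label{prop.link}
Let $L$ be the closure of the 2-braid $\sigma_1^3$ together with its braid axis.
Then $\delta_L(n)=n^2+O(n)$ for $n\equiv2\bmod3$, and
$\delta_L(n)=\frac53n^2+O(n)$ otherwise.
\end{proposition}

\begin{proof}
Put $N=n+1$ and fuse the two strands of the braid to the color $2j$. The Hopf
link with colors $2j$ and $n$ has value $(-1)^n[(2j+1)N]$. Therefore
$$
J_{L,n}=\frac{\mu(n)^{-3}}{[N]}\sum_{j=0}^n\nu(2j,n,n)^3\,[(2j+1)N]
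=\pm\frac{t^{-3n(n+2)/2}}{1-t^N}\sum_{j=-N}^{N-1}(-1)^j\,t^{\,3j(j+1)/2-jN}.
$$
The last exponent has its real minimum at $j=N/3-1/2$. If $3\nmid N$, there is a
unique nearest integer, and the last sum has order $-N^2/6+O(N)$. If $3\mid N$,
the involution $j\mapsto2N/3-1-j$ cancels all the terms with $j\geq-N/3$. The
lowest remaining term is $j=-N/3-1$, of order $N^2/2+O(N)$.
\end{proof}

\begin{thebibliography}{GLV}

\bibitem[ABG]{ABG} M.~Akian, A.~B\'ereau and S.~Gaubert, {\em The
Nullstellensatz and Positivstellensatz for sparse tropical polynomial systems},
arXiv:2312.05859.

\bibitem[FKP]{FKP} D.~Futer, E.~Kalfagianni and J.~Purcell, {\em Slopes and
colored Jones polynomials of adequate knots}, arXiv:1002.0256.

\bibitem[Ga1]{Ga1} S.~Garoufalidis, {\em The Jones slopes of a knot}, Quantum
Topol. {\bf 2} (2011), arXiv:0911.3627.

\bibitem[Ga2]{Ga2} S.~Garoufalidis, {\em The degree of a $q$-holonomic sequence
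is a quadratic quasi-polynomial}, Electron. J. Combin. {\bf 18} (2011).

\bibitem[GL1]{GL1} S.~Garoufalidis and T.~T.~Q.~L\^e, {\em The colored Jones
function is $q$-holonomic}, Geom. Topol. {\bf 9} (2005), 1253--1293.

\bibitem[GL2]{GL2} S.~Garoufalidis and T.~T.~Q.~L\^e, {\em Nahm sums, stability
and the colored Jones polynomial}, Res. Math. Sci. {\bf 2} (2015).

\bibitem[GLV]{GLV} S.~Garoufalidis, C.~R.~S.~Lee and R.~van der Veen, {\em The
slope conjecture for Montesinos knots}, arXiv:1807.00957.

\bibitem[GV1]{GV} S.~Garoufalidis and R.~van der Veen, {\em Quadratic integer
programming and the slope conjecture}, arXiv:1405.5088.

\bibitem[GV2]{GV2} S.~Garoufalidis and R.~van der Veen, {\em The FKB invariant
is the 3d index}, Quantum Topol. {\bf 13} (2022).

\bibitem[GP]{GP} D.~Grigoriev and V.~Podolskii, {\em Tropical effective primary
and dual Nullstellens\"atze}, arXiv:1409.6215.

\bibitem[KT]{KT} E.~Kalfagianni and A.~T.~Tran, {\em Knot cabling and the degree
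of the colored Jones polynomial II}, arXiv:1501.04614.

\bibitem[Ke]{Ke} K.~Kedlaya, {\em $p$-adic differential equations}, Cambridge
University Press, 2010.

\bibitem[LV1]{LV1} C.~R.~S.~Lee and R.~van der Veen, {\em Slopes for pretzel
knots}, New York J. Math. {\bf 22} (2016), 1339--1364.

\bibitem[LV2]{LV2} C.~R.~S.~Lee and R.~van der Veen, {\em Cancellations in the
degree of the colored Jones polynomial}, arXiv:2006.01303.

\bibitem[MV]{MV} G.~Masbaum and P.~Vogel, {\em 3-valent graphs and the Kauffman
bracket}, Pacific J. Math. {\bf 164} (1994), 361--381.

\bibitem[V]{V} R.~van der Veen, {\em The volume conjecture for augmented knotted
trivalent graphs}, Algebr. Geom. Topol. {\bf 9} (2009), 691--722.

\bibitem[WZ]{WZ} H.~Wilf and D.~Zeilberger, {\em An algorithmic proof theory for
hypergeometric (ordinary and ``$q$'') multisum/integral identities}, Invent.
Math. {\bf 108} (1992), 575--633.

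\end{thebibliography}

\end{document}
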